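\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pe}{\unlhd_{\mathcal P}}
\newcommand{\ppe}{\lhd_{\mathcal P}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }

\title{Powerful composition series without algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Jordan--H\"older theorem of de las Heras and
Traustason for powerful $p$-groups of type $(2,\ldots,2)$. It takes place
inside the group and needs neither alternating algebras nor refinements of
series. The point is that two subgroups which can occur as the last proper
term of a powerful composition series either generate the group or are
mapped one onto the other by an automorphism.
\end{abstract}

\maketitle

\section{Introduction}

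\noindent Fix an odd prime $p$. All groups below are finite $p$-groups.
Following Lubotzky and Mann [6], a subgroup $H$ of $G$ is called
{\it powerfully embedded} when $[H,G]\leq H^{p}$, and $G$ is called
{\it powerful} when this holds for $H=G$.

\medskip\noindent
Let $\PP$ be the class of powerful groups of {\it type} $(2,\ldots,2)$.
These are the powerful groups that can be written as
$G=\langle a_{1}\rangle\cdots\langle a_{r}\rangle$ with every $a_{i}$ of
order $p^{2}$ and $|G|=p^{2r}$. We allow $r=0$. The notation $H\pe G$ means
that $H$ and $G$ both lie in $\PP$ and that $H$ is powerfully embedded in
$G$. If also $H\neq G$, we write $H\ppe G$. The next two notions are due to
de las Heras and Traustason [3].

\medskip\noindent
{\bf Definition}. A non-trivial group $S\in\PP$ is {\it powerfully simple}
if the only subgroups $H\pe S$ are $1$ and $S$.

\medskip\noindent
{\bf Definition}. A {\it powerful composition series} of $G\in\PP$ is a
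chain
$$1=H_{0}\ppe H_{1}\ppe\cdots\ppe H_{n}=G$$
in which each {\it factor} $H_{i}/H_{i-1}$ is powerfully simple.

\medskip\noindent
In [3, Theorem 6.9] it is proved that $G$ determines the length of such a
series, and determines its factors up to order and isomorphism. The usual
induction does not apply as it stands, because $\PP$ is closed under neither
intersections nor products. For example, let $G=\langle a\rangle\times
\langle b\rangle$ with $a,b$ of order $p^{2}$, and take $N=\langle a\rangle$
and $K=\langle ab^{p}\rangle$. Both $G/N$ and $G/K$ are powerfully simple,
but $N\cap K$ has order $p$ and $NK$ has order $p^{3}$.

\medskip\noindent
The proof in [3], which is the only one we know of, therefore leaves the
group. It makes $G/G^{p}$ into an alternating algebra, translates subgroups
and factors into that language, proves a Zassenhaus lemma for algebras and
appeals to the standard refinement argument. It then returns to groups, using
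the fact that a member of $\PP$ is determined by its algebra. Glasby, Ribeiro
and Schneider [5] had earlier set up this correspondence for groups of
exponent $p^{2}$ with three characteristic subgroups. The middle of the
argument can be shortened by adapting one of the quicker proofs of the
classical theorem [2, 7, 8], but the translation in both directions remains.

\medskip\noindent
Here all of these steps are dispensed with. In the example, $N^{p}=K^{p}$ and
an automorphism of $G$ carries $K$ to $N$, so there was never any need to
intersect them. We show that this is the only way in which the usual
induction can fail. Section 2 contains three short lemmas on $p$th powers,
and Section 3 contains the induction.

\medskip\noindent
Several ingredients are not new. Property (1) below is used in both [3] and
[5], and Lemma 2.1 is a group version of their passage from ideals to
powerfully embedded subgroups. Automorphisms of the form $x\mapsto xf(x)$ are
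classical; see Adney and Yen [1] and also [5, Section 3]. Intersecting with a
normal subgroup is the textbook method for the classical theorem, and our
arrangement of it is close to that of Serre [8, \S 1.3] and Poonen [7]. Our
contribution is the division into the cases $N^{p}=K^{p}$ and
$N^{p}\neq K^{p}$, which makes that method work in $\PP$. No result of [3] or
[5] is assumed.

\section{The power map}

\noindent We quote one basic fact [4, Lemma 2.4 and Theorem 2.7]: if
$G=\langle a_{1},\ldots,a_{r}\rangle$ is powerful, then
$$G^{p}=\langle a_{1}^{p},\ldots,a_{r}^{p}\rangle
\quad\mbox{and}\quad
[G^{p},G]\leq (G^{p})^{p}=\langle a_{1}^{p^{2}},\ldots,a_{r}^{p^{2}}\rangle.$$
Let $G\in\PP$ have order $p^{2r}$. Then $G^{p}$ is central, is elementary
abelian and contains $[G,G]$. Since $p$ is odd,
$(xy)^{p}=x^{p}y^{p}[y,x]^{p(p-1)/2}=x^{p}y^{p}$. The elementary abelian
groups $G^{p}$ and $G/G^{p}$ are each generated by $r$ elements, so each has
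order exactly $p^{r}$. Therefore
\begin{equation}
x\mapsto x^{p}\ \mbox{ is an endomorphism of $G$ with image and kernel }G^{p}.
\end{equation}
Its restriction to a subgroup $X$ has image $X^{p}$ and kernel
$X\cap G^{p}\geq X^{p}$. When $X\in\PP$ we may apply (1) to $X$ as well. Thus
\begin{equation}
|X|=|X^{p}|\,|X\cap G^{p}|,\qquad\mbox{and}\qquad
X\cap G^{p}=X^{p}\ \mbox{ if }X\in\PP.
\end{equation}
We regard $G^{p}$ and $G/G^{p}$ as vector spaces over $\mathbb{F}_{p}$.

\begin{lemm}
Let $G\in\PP$ and let $X\leq G$ satisfy $[X,G]\leq X^{p}$. Choose
$x_{1},\ldots,x_{d}\in X$ whose $p$th powers form a basis of $X^{p}$, and put
$Y=\langle x_{1},\ldots,x_{d}\rangle$. Then $Y\pe G$. If
$X\cap G^{p}=X^{p}$, then $Y=X$.
\end{lemm}

\pf We have $[Y,G]\leq X^{p}=Y^{p}$, so $Y$ is powerful and powerfully
embedded. As $Y/Y^{p}$ is abelian and $Y^{p}$ is generated by the central
elements $x_{i}^{p}$, we get $Y=\langle x_{1}\rangle\cdots\langle
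x_{d}\rangle$. Each $x_{i}$ has order $p^{2}$, so $|Y|\leq p^{2d}$, while
$|Y|\geq|Y^{p}|^{2}=p^{2d}$ by (2). Hence $Y\in\PP$. If $X\cap G^{p}=X^{p}$,
then (2) gives $|X|=p^{2d}=|Y|$. $\Box$

\begin{lemm}
Let $G\in\PP$ and let $N$ be a normal subgroup with $G/N\in\PP$. Then
$N\pe G$.
\end{lemm}

\pf Take an element of $N\cap G^{p}$ and write it as $y^{p}$. By (1) for
$G/N$, we have $yN=w^{p}N$ for some $w\in G$. Then $w^{-p}y\in N$ and
$(w^{-p}y)^{p}=y^{p}$. This shows that $N\cap G^{p}=N^{p}$. As
$[N,G]\leq N\cap G^{p}$, Lemma 2.1 applies with $Y=X=N$. $\Box$

\begin{lemm}
If $K,N\pe G$ and $K^{p}=N^{p}$, then some automorphism of $G$ maps $K$ onto
$N$.
\end{lemm}

\pf Extend a basis $u_{1},\ldots,u_{d}$ of $K^{p}=N^{p}$ to a basis
$u_{1},\ldots,u_{r}$ of $G^{p}$. Choose $a_{i},b_{i}\in G$ with
$a_{i}^{p}=b_{i}^{p}=u_{i}$, taking $a_{i}\in K$ and $b_{i}\in N$ for
$i\leq d$. By (2) and Lemma 2.1,
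$$K=\langle a_{1},\ldots,a_{d}\rangle,\quad
N=\langle b_{1},\ldots,b_{d}\rangle,\quad
G=\langle b_{1},\ldots,b_{r}\rangle.$$
By (1), the cosets $a_{i}G^{p}$ form a basis of $G/G^{p}$ and
$a_{i}^{-1}b_{i}\in G^{p}$. So there is a homomorphism
$f:G\rightarrow G^{p}$ with $f(a_{i})=a_{i}^{-1}b_{i}$ for all $i$. Since
$G^{p}$ is central, $x\mapsto xf(x)$ is an endomorphism of $G$. It sends each
$a_{i}$ to $b_{i}$, so it is surjective, hence an automorphism, and it maps
$K$ onto $N$. $\Box$

\section{Powerful composition series}

\noindent We first show how to remove one factor from a series. Lists of
factors are compared up to order and isomorphism.

\begin{prop}
Let $G\in\PP$ have a powerful composition series with factors
$S_{1},\ldots,S_{m}$. Suppose that $N\ppe G$ and that $G/N$ is powerfully
simple. Then there is an index $j$ such that $G/N\cong S_{j}$ and $N$ has a
powerful composition series whose factors are the $S_{i}$ with $i\neq j$.
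\end{prop}

\pf We use induction on $m$. There is no such $N$ when $m=0$, so let
$m\geq 1$. Let $K$ be the last proper term of the series, and number the
factors so that $G/K=S_{m}$.

\medskip\noindent
{\it Case 1}. ($K^{p}=N^{p}$). The automorphism of Lemma 2.3 induces
$G/K\cong G/N$ and carries the given series of $K$ to a series of $N$. We can
take $j=m$.

\medskip\noindent
{\it Case 2}. ($K^{p}\neq N^{p}$). We claim that $KN=G$. Both subgroups are
powerfully embedded members of $\PP$ with powerfully simple quotient, so in
proving the claim we may assume by symmetry that $K^{p}\not\leq N^{p}$. Then
$K^{p}\not\leq N$, because $N\cap G^{p}=N^{p}$. Hence $X=KN/N$ satisfies
$X^{p}\neq 1$, and $[K,G]\leq K^{p}$ gives $[X,G/N]\leq X^{p}$. By Lemma 2.1,
$X$ contains a non-trivial subgroup $Y\pe G/N$. As $G/N$ is powerfully
simple, $Y=G/N$, and the claim follows.

Now put $D=K\cap N$. Then
$$K/D\cong G/N\qquad\mbox{and}\qquad N/D\cong G/K=S_{m},$$
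so $D\ppe K$ and $D\ppe N$ by Lemma 2.2. Apply the induction hypothesis to
$K$ and $D$. It gives $j<m$ with $G/N\cong K/D\cong S_{j}$, and a powerful
composition series of $D$ whose factors are the $S_{i}$ with $i\neq j,m$.
Adding $N$ on top of this series supplies the factor $S_{m}$. $\Box$

\begin{theo}[de las Heras and Traustason]
Suppose that
$$1=H_{0}\ppe\cdots\ppe H_{n}=G\qquad\mbox{and}\qquad
1=K_{0}\ppe\cdots\ppe K_{m}=G$$
are powerful composition series of a group $G\in\PP$. Then $n=m$, and there
is a permutation $\sigma$ of $\{1,\ldots,n\}$ such that
$H_{i}/H_{i-1}\cong K_{\sigma(i)}/K_{\sigma(i)-1}$ for all $i$.
\end{theo}

\pf If $n=0$, then $G=1$ and $m=0$. Otherwise apply Proposition 3.1 to the
second series with $N=H_{n-1}$. It matches $H_{n}/H_{n-1}$ with one factor of
that series, and shows that the other $m-1$ are the factors of a powerful
composition series of $H_{n-1}$. By induction on $n$, these agree with the
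factors of $H_{0}\ppe\cdots\ppe H_{n-1}$. $\Box$

\medskip\noindent
{\bf Remark}. The existence of a powerful composition series was not needed
above, but it follows from the same lemmas. First, $K\pe G$ implies
$G/K\in\PP$. Indeed, with the $a_{i}$ chosen as in the proof of Lemma 2.3, the
powerful group $G/K$ has order $p^{2(r-d)}$ and equals
$\langle a_{d+1}K\rangle\cdots\langle a_{r}K\rangle$. Consequently, if
$1\neq G\in\PP$ and $G/N$ is a non-trivial quotient in $\PP$ of least order,
then $G/N$ is powerfully simple. Lemma 2.2 gives $N\ppe G$, and we continue
with $N$.

\end{document}
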